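\documentclass[reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{assumption}{Assumption}
\numberwithin{equation}{section}

\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\dy}{\,\mathrm{d}y}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathrm{D}}
\DeclareMathOperator*{\essinf}{ess\,inf}

\begin{document}

\title[A short proof of the absence of a Lavrentiev gap]{A short proof of the absence of a Lavrentiev gap for convex, vectorial integral functionals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Koch, Ruf and Sch\"affner that convex, vectorial functionals
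$$
F(u)=\int_\Omega J(x,\D u)\dx,\qquad u\in g+W^{1,p}_0(\Omega)^m,
$$
on a Lipschitz set $\Omega\subset\R^d$ have no Lavrentiev gap, under a local stability condition in $x$ and, for $p<d-1$, an upper bound of order $q=\frac{(d-1)p}{d-1-p}$. The approximating maps come from a single formula: we mollify and then shift along a transversal vector field, whose variation is slowed down where the gradient concentrates. The map $u$ is never localized and no Sobolev embedding is used. The same argument covers unbounded integrands for every $p\geq d-1$. This includes the borderline case $p=d-1\geq2$, for which the original theorem requires polynomial growth.
\end{abstract}

\maketitle
{\small
\noindent\textbf{Keywords:} Lavrentiev gap, convex integrands, vectorial problems, transversal vector fields

\noindent\textbf{MSC 2020:} 49J45, 49K40, 46E35
}

\section{Introduction}
Let $\Omega\subset\R^d$ be bounded and open, with Lipschitz boundary. This note concerns the functional
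\begin{equation}\label{eq:F}
F(u)=\int_\Omega J(x,\D u)\dx,\qquad u\colon\Omega\to\R^m,
\end{equation}
for an integrand $J\geq0$ that is convex and lower semicontinuous in the gradient variable and may take the value $+\infty$.

The Lavrentiev phenomenon \cite{Lav} occurs when regular competitors fail to reach the infimum of $F$ over a Sobolev class. Buttazzo and Mizel \cite{BM} expressed it through the gap between $F$ and the relaxation of its restriction to regular maps. For the Dirichlet problem with datum $g$, both the phenomenon and the gap are ruled out if every $u\in g+W^{1,p}_0(\Omega)^m$ admits maps $u_n$ with
\begin{equation}\label{eq:approx}
u_n\in g+C_c^\infty(\Omega)^m,\qquad u_n\to u\ \text{ in }W^{1,p}(\Omega)^m,\qquad F(u_n)\to F(u).
\end{equation}

The examples in \cite{Zh,ELM,BDS} show that \eqref{eq:approx} can fail unless the dependence on $x$ is balanced against the growth of $J$. Positive results under such balance conditions can be found in \cite{CGSW,BGS,HO}. For $m=1$, very general theorems are available in both the autonomous \cite{Bou} and the non-autonomous setting \cite{BBCLM}. These last results rely on the scalar nature of the problem. For $m>1$ and integrands without special structure, keeping the boundary values is delicate even when $J$ does not depend on $x$. Koch \cite{Ko} treated elliptic integrands with $(p,q)$-growth for $q$ close to $p$. Koch, Ruf and Sch\"affner \cite{KRS} then proved \eqref{eq:approx} for general convex integrands, under a stability condition in $x$, in the following cases:
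\begin{itemize}
\item $p<d-1$ and $J$ has growth of order at most $\frac{(d-1)p}{d-1-p}$;
\item $p=d-1\geq2$ and $J$ has polynomial growth;
\item $p>d-1$ or $d=2$, and $J$ is only assumed to be controlled near $\xi=0$.
\end{itemize}

To our knowledge, theirs is the only proof of these results so far. It dilates $v=u-g$ in each of finitely many charts and glues the pieces with a partition of unity that depends on $v$ and on the approximation parameter. The partition is built from optimized cut-off functions, which are obtained from the Sobolev embedding on spheres and a compactness argument. A mollification follows, and a second approximation argument handles boundary data that are not $C^1$.

Here we prove the same theorems, and remove the growth condition for $p=d-1$, by working with the single map
\begin{equation}\label{eq:ansatz}
v_\e(x)=(\phi_\e\star v)\big(x+\e X_\e(x)\big).
\end{equation}
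In this formula $\phi_\e$ is a mollifier and $X_\e$ points out of $\Omega$, so that $v_\e$ has compact support in $\Omega$. By the chain rule, $\D v_\e$ is a local average of $\D v$, to which Jensen's inequality applies, plus the error $\e\,(\phi_\e\star\D v)(x+\e X_\e)\,\D X_\e$. For a fixed field $X_\e=X$, H\"older's inequality bounds this error by $C\e^{1-d/p}$. We take instead
$$
X_\e(x)=X\big(\Phi_1(x_1),\dots,\Phi_d(x_d)\big),
$$
where $\Phi_j$ is close to the identity, but $\Phi_j'(t)$ is small whenever $|\D v|^p$ concentrates near the hyperplane $\{x_j=t\}$. This improves the bound to $o(\e^{1-(d-1)/p})$ for $p\leq d-1$ and gives uniform convergence to zero for $p\geq d-1$. Interpolation with the trivial $L^p$-bound then yields the exponent $\frac{(d-1)p}{d-1-p}$. Both kinds of boundary data considered in \cite{KRS} are handled by one convexity inequality.

Several ingredients are borrowed. With a fixed field, \eqref{eq:ansatz} is the mollifier of Ern and Guermond \cite[Section 4]{EG}, which rests on the transversal fields of Hofmann, Mitrea and Taylor \cite{HMT}. The principle that one gains a dimension by confining transitions to well-chosen hypersurfaces underlies the cut-off functions in \cite{BC,BS,RS,KRS}, and our formula for $\Phi_j'$ is modelled on the optimal radial cut-off of Bella and Sch\"affner \cite{BS}. H\"ast\"o and Ok \cite{HO} use a related monotone reparametrization, acting on the values of a scalar function, to flatten the set where its gradient concentrates. Scaling by a factor below one to absorb errors, and combining the stability condition with the theorems of Jensen and Vitali, are as in \cite{KRS}; see also \cite[Chapter X]{ET} and \cite{CGSW}. What is new is the adaptation of the vector field to $v$ in Lemma \ref{l.field}, which makes the localization unnecessary.

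Section \ref{sec:main} contains the hypotheses and the results, and Section \ref{sec:proofs} the proofs, which use only textbook facts. Statements of \cite{KRS} are numbered as in the arXiv version.

\section{Statement of the main result}\label{sec:main}
Throughout, $d\geq2$, $m\geq1$, $p\in[1,+\infty)$, the set $\Omega\subset\R^d$ is bounded, open and locally the subgraph of a Lipschitz function, and $F$ is given by \eqref{eq:F}. We put
\begin{equation}\label{eq:q}
q=\begin{cases}\frac{(d-1)p}{d-1-p}&\text{if }p<d-1,\\ +\infty&\text{if }p\geq d-1,\end{cases}
\qquad\text{so that}\qquad 0<\frac1p-\frac1q\leq\frac1{d-1}.
\end{equation}
For $x\in\Omega$ and $\delta>0$ let
$$
J_{x,\delta}(\xi)=\essinf_{y\in B_\delta(x)\cap\Omega}J(y,\xi).
$$
Its biconjugate $J^{**}_{x,\delta}$ is the pointwise supremum of its affine minorants.

\begin{assumption}\label{ass}
The integrand $J\colon\Omega\times\R^{m\times d}\to[0,+\infty]$ is jointly measurable, and the following hold.
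\begin{enumerate}[label=(A\arabic*)]
\item\label{A1} $J(x,\cdot)$ is convex and lower semicontinuous for a.e.\ $x\in\Omega$.
\item\label{A2} There are $C,\theta>0$ and $0\leq\alpha\in L^1(\Omega)$ such that, for a.e.\ $x\in\Omega$, we have $J(x,\xi)\leq\alpha(x)$ whenever $|\xi|\leq\theta$. If $p<d-1$, then also $J(x,\xi)\leq C|\xi|^q+\alpha(x)$ for all $\xi$.
\item\label{A3} To each $M>1$ correspond $C_M,\delta_M>0$ and $0\leq\alpha_M\in L^1(\Omega)$ such that, for every $\delta\in(0,\delta_M)$ and a.e.\ $x\in\Omega$,
$$
J(x,\xi)\leq C_MJ^{**}_{x,\delta}(\xi)+\alpha_M(x)\qquad\text{whenever }|\xi|\leq M\delta^{-d/p}.
$$
\end{enumerate}
\end{assumption}

\begin{remark}\label{r.ass}
\begin{enumerate}[label=(\roman*)]
\item Assumption 1 of \cite{KRS} implies ours. Its conditions (a1) and (a4) give \ref{A1} and \ref{A3}. Its condition (a3) gives \ref{A2} after enlarging $\alpha$, because $|\xi|^r\leq1+|\xi|^q$ for $0<r\leq q<+\infty$. The lower bound $|\xi|^p\leq J(x,\xi)$ imposed there is not needed, since $u$ is taken in $W^{1,p}$.
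\item If $J$ does not depend on $x$, then \ref{A3} follows from \ref{A1}.
\end{enumerate}
\end{remark}

The first theorem allows boundary data with no regularity beyond $W^{1,p}$.

\begin{theorem}\label{thm:main}
Suppose that Assumption \ref{ass} holds and that $g\in W^{1,p}(\Omega)^m$ satisfies $F(\lambda g)<+\infty$ for every $\lambda\in\R$. Then each $u\in g+W_0^{1,p}(\Omega)^m$ is the strong $W^{1,p}$-limit of maps $u_n\in g+C_c^\infty(\Omega)^m$ with $F(u_n)\to F(u)$. Consequently,
$$
\inf_{g+W^{1,p}_0(\Omega)^m}F=\inf_{g+C_c^\infty(\Omega)^m}F.
$$
\end{theorem}

When $J$ takes the value $+\infty$, it is more natural to ask for smoother data and finite energy of just one multiple.

\begin{theorem}\label{thm:2}
Suppose that Assumption \ref{ass} holds and that $g\in C_c^1(\R^d)^m$ satisfies $F(sg)<+\infty$ for some $s>1$. Then the conclusions of Theorem \ref{thm:main} hold.
\end{theorem}

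As in \cite{KRS}, one deduces versions for Lipschitz data and for non-convex integrands.

\begin{corollary}\label{c.lip}
If $J$ is finite-valued and satisfies Assumption \ref{ass}, then the conclusions of Theorem \ref{thm:main} hold for every $g\in W^{1,\infty}(\Omega)^m$.
\end{corollary}

\begin{corollary}\label{c.nonconvex}
Take $J$ and $g$ as in one of the three preceding results. Let $G\colon\Omega\times\R^{m\times d}\to[0,+\infty]$ be jointly measurable, continuous in $\xi$, and such that $C^{-1}J-a\leq G\leq CJ+a$ for some $C>1$ and $0\leq a\in L^1(\Omega)$. Then the same conclusions hold for $u\mapsto\int_\Omega G(x,\D u)\dx$.
\end{corollary}

\begin{remark}
By Remark \ref{r.ass}, these four statements contain Theorems 2.2 and 2.3 and Corollaries 2.4 and 2.5 of \cite{KRS}, including the endpoint $q=\frac{(d-1)p}{d-1-p}$. The appendix of \cite{KRS} treats autonomous integrands on certain non-Lipschitz sets; we do not consider that extension.
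\end{remark}

\begin{example}
Let $d=3$, $p=2$ and $J(\xi)=|\xi|^2+W(\xi)$, where $W\colon\R^{m\times3}\to[0,+\infty]$ is convex, lower semicontinuous and finite near $0$. Then Assumption \ref{ass} holds. For $m\geq2$ one may take $W(\xi)=\exp(|\xi_{11}+\xi_{22}|)$, which violates the polynomial bound required in \cite{KRS} for these values of $d$ and $p$.
\end{example}

\section{Proofs}\label{sec:proofs}
Maps in $W_0^{1,p}(\Omega)^m$ are extended by zero to $\R^d$. Constants $C$ may change from line to line, but depend neither on $\e$ nor on $x$.

\subsection{Construction of the vector fields}
We begin with a fixed outward field. Its existence is known \cite{HMT,EG}, and we include a proof for completeness.

\begin{lemma}\label{l.transversal}
There are $X\in C_c^\infty(\R^d)^d$ and $\e_0>0$ such that
$$
B_{3\e}\big(x+\e X(x)\big)\cap\Omega=\emptyset\qquad\text{for all }x\in\partial\Omega\text{ and }0<\e\leq\e_0.
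$$
\end{lemma}

\begin{proof}
Consider a chart in which $\Omega=\{y_d<\psi(y')\}$ with $\psi$ being $\Lambda$-Lipschitz, and let $n=(0,3+3\Lambda)$. Within the chart, the inequality $y_d\geq\psi(y')$ is preserved when we add $t(n+z)$ to $y$, where $t\geq0$ and $|z|\leq3$. By compactness there are thus finitely many balls $B_{r_i}(a_i)$ covering $\partial\Omega$, vectors $n_i$, and $\e_0>0$ with $\e_0\max_i(|n_i|+3)\leq\min_ir_i$, such that
\begin{equation}\label{eq:step}
y+t(n_i+z)\notin\Omega\qquad\text{if }y\in B_{2r_i}(a_i)\setminus\Omega,\quad0\leq t\leq\e_0,\quad|z|\leq3.
\end{equation}
Choose $0\leq\varphi_i\in C_c^\infty(B_{r_i}(a_i))$ with $\sum_i\varphi_i=1$ on $\partial\Omega$, and set $X=\sum_i\varphi_in_i$. For $x\in\partial\Omega$ and $|z|\leq3$, the point $x+\e(X(x)+z)$ is reached from $x\notin\Omega$ by adding the vectors $\e\varphi_i(x)(n_i+z)$ one at a time. All intermediate points are within distance $\min_ir_i$ of $x$. So \eqref{eq:step} applies to each non-zero step, and we never enter $\Omega$.
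\end{proof}

Fix such an $X$, and let $\phi_\e=\e^{-d}\phi(\cdot/\e)$ with $0\leq\phi\in C_c^\infty(B_1(0))$ and $\int\phi=1$. From now on
$$
L=1+\|X\|_\infty+\|\D X\|_\infty,\qquad\delta=L\e.
$$
Given smooth fields $X_\e$ with $|X_\e|\leq\|X\|_\infty$, we define linear operators by
$$
A_\e f(x)=(\phi_\e\star f)\big(x+\e X_\e(x)\big).
$$
Thus $A_\e f(x)$ is the mean of $f$ with respect to a probability density that is bounded by $C\delta^{-d}$ and vanishes outside $B_\delta(x)$. The inequalities of Jensen and Minkowski give
\begin{align}
|A_\e f(x)|^p&\leq C\delta^{-d}\int_{B_\delta(x)}|f|^p\dy,\label{eq:point}\\
\|A_\e f-f\|_{L^r(\R^d)}&\leq C\sup_{|h|\leq\delta}\|f(\cdot+h)-f\|_{L^r(\R^d)}\qquad(1\leq r\leq+\infty),\label{eq:conv}
\end{align}
with $C$ independent of the choice of $X_\e$. Hence $A_\e f\to f$ in $L^r$ if $f\in L^r(\R^d)$ and $r<+\infty$, and $A_\e f\to f$ uniformly if $f\in C_c(\R^d)$.

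The next lemma is the core of the proof.

\begin{lemma}\label{l.field}
For each $v\in W^{1,p}_0(\Omega)^m$, the fields $X_\e$, $0<\e\leq\e_0$, can be chosen so that $(A_\e v)|_\Omega\in C_c^\infty(\Omega)^m$ and
$$
E_\e:=\D(A_\e v)-A_\e(\D v)\to0\quad\text{in }L^q(\Omega)^{m\times d}\text{ as }\e\to0.
$$
\end{lemma}

\begin{proof}
{\bf Step 1:} Choice of $X_\e$.

Let $V_\e=\D v\,\mathbf 1_{\{|\D v|>\e^{-1/2}\}}$ and $\gamma_\e=\e+\|V_\e\|_{L^p(\R^d)}^p$, so that $0<\gamma_\e\to0$. Fix $\chi\in C_c^\infty(\R)$ with $\chi\geq\mathbf 1_{[-1,1]}$ and $\int\chi\leq3$. For $j=1,\dots,d$ define the smooth functions
$$
S_j(t)=\frac1\delta\int_{\R^d}\chi\Big(\frac{t-y_j}\delta\Big)|V_\e(y)|^p\dy,\qquad
\Phi_j(t)=\int_0^t\frac{\mu}{\mu+S_j(\sigma)}\,\mathrm d\sigma,\qquad\text{where }\mu=3dL\gamma_\e.
$$
Since $\int_\R S_j\leq3\gamma_\e$ and $1-\Phi_j'\leq S_j/\mu$, we have
\begin{equation}\label{eq:Phi}
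0<\Phi_j'\leq1,\qquad\Phi_j'S_j\leq\mu,\qquad|\Phi_j(t)-t|\leq\frac1{dL}.
\end{equation}
Set $X_\e(x)=X(\Phi_1(x_1),\dots,\Phi_d(x_d))$. Then $|X_\e|\leq\|X\|_\infty$ and
\begin{equation}\label{eq:Xe}
|X_\e-X|\leq1,\qquad|\partial_jX_\e(x)|\leq L\,\Phi_j'(x_j)\leq L.
\end{equation}
If $x\in\partial\Omega$, then $B_{2\e}(x+\e X_\e(x))$ misses $\Omega$ by \eqref{eq:Xe} and Lemma \ref{l.transversal}. So $\phi_\e\star v=0$ on $B_\e(x+\e X_\e(x))$, and by continuity of $X_\e$ the smooth map $A_\e v$ vanishes near $x$. This shows $(A_\e v)|_\Omega\in C_c^\infty(\Omega)^m$.

\smallskip
{\bf Step 2:} Estimate of $E_\e$.

The chain rule gives $E_\e=\e\,(A_\e\D v)\,\D X_\e$. As $|\D v-V_\e|\leq\e^{-1/2}$, it follows that
\begin{equation}\label{eq:split}
|E_\e|\leq C\e^{1/2}+\e|H_\e|,\qquad\text{where }H_\e=(A_\e V_\e)\,\D X_\e.
\end{equation}
Integrating \eqref{eq:point} yields $\|H_\e\|_{L^p}^p\leq C\gamma_\e$. Moreover, $\int_{B_\delta(x)}|V_\e|^p\dy\leq\delta S_j(x_j)$ for each $j$. By \eqref{eq:point}, \eqref{eq:Phi} and \eqref{eq:Xe}, the $j$-th column of $H_\e$ therefore satisfies
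$$
|A_\e V_\e(x)\,\partial_jX_\e(x)|^p\leq C\delta^{1-d}\,S_j(x_j)\,\Phi_j'(x_j)^p\leq C\e^{1-d}\gamma_\e.
$$
We interpolate between these two bounds and use \eqref{eq:q}:
$$
\e\|H_\e\|_{L^q}\leq\e\|H_\e\|_{L^p}^{p/q}\|H_\e\|_{L^\infty}^{1-p/q}\leq C\,\e^{1-(d-1)(\frac1p-\frac1q)}\,\gamma_\e^{1/p}\to0.
$$
Since $\Omega$ is bounded, \eqref{eq:split} gives the claim.
\end{proof}

\subsection{Approximation results}
The stability condition \ref{A3} enters the two theorems only through the following form of Jensen's inequality.

\begin{lemma}\label{l.jensen}
Let Assumption \ref{ass} hold, and let $g_0\in C_c^1(\R^d)^m$ satisfy $F(sg_0)<+\infty$ for some $s>1$. Suppose that $\Xi\in L^p(\R^d)^{m\times d}$ equals $\D g_0$ outside $\Omega$, and that $w:=J(\cdot,\Xi)$, extended by zero outside $\Omega$, is integrable. Then there is $\beta\in L^1(\Omega)$ such that, for all small $\e$,
$$
J(\cdot,A_\e\Xi)\leq CA_\e w+\beta\qquad\text{a.e.\ in }\Omega.
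$$
\end{lemma}

\begin{proof}
Put $b=J(\cdot,s\D g_0)+\alpha\in L^1(\Omega)$ and $r=(1-\frac1s)\theta$. By convexity and \ref{A2}, for a.e.\ $z\in\Omega$ we have $J(z,\xi)\leq b(z)$ whenever $|\xi-\D g_0(z)|\leq r$. Let $\e$ be so small that $\D g_0$ oscillates by at most $r$ on balls of radius $\delta$. Fix a Lebesgue point $x\in\Omega$ of $b$ and an affine function $\ell\leq J_{x,\delta}$. We claim that
\begin{equation}\label{eq:affine}
\ell(\Xi(y))\leq w(y)+b(x)\qquad\text{for a.e.\ }y\in B_\delta(x).
\end{equation}
For $y\notin\Omega$, this follows from
$$
\ell(\Xi(y))\leq J_{x,\delta}(\D g_0(y))\leq\essinf_{B_\delta(x)\cap\Omega}b\leq b(x).
$$
For a.e.\ $y\in B_\delta(x)\cap\Omega$, the inequality $\ell\leq J(y,\cdot)$ holds at all rational matrices. By continuity it extends to the interior of the domain of $J(y,\cdot)$, which contains $0$. If $\xi$ is in the domain and $0<t<1$, then $t\xi$ is an interior point, so $\ell(t\xi)\leq tJ(y,\xi)+(1-t)J(y,0)$. Letting $t\uparrow1$ gives $\ell\leq J(y,\cdot)$ everywhere, and \eqref{eq:affine} is proved.

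Averaging \eqref{eq:affine} and taking the supremum over $\ell$, we obtain $J^{**}_{x,\delta}(A_\e\Xi(x))\leq A_\e w(x)+b(x)$. By \eqref{eq:point}, $|A_\e\Xi|\leq M\delta^{-d/p}$ with $M>1$ independent of $\e$. Now \ref{A3} gives the assertion with $C=C_M$ and $\beta=C_Mb+\alpha_M$.
\end{proof}

We prove the two theorems together by allowing the sum of one boundary datum of each kind.

\begin{lemma}\label{l.approx}
Let Assumption \ref{ass} hold and let $g=g_0+g_1$, where $g_0\in C_c^1(\R^d)^m$ satisfies $F(sg_0)<+\infty$ for some $s>1$, and $g_1\in W^{1,p}(\Omega)^m$ satisfies $F(\lambda g_1)<+\infty$ for all $\lambda\in\R$. Then every $u\in g+W_0^{1,p}(\Omega)^m$ admits a sequence as in \eqref{eq:approx}.
\end{lemma}

\begin{proof}
{\bf Step 1:} Reduction.

By Fatou's lemma, $F$ is lower semicontinuous under strong convergence in $W^{1,p}$. If $F(u)=+\infty$, any sequence in $g+C_c^\infty(\Omega)^m$ converging to $u$ will therefore do. So let $F(u)<+\infty$, write $v=u-g$, and put $u^\tau=g+\tau^2v$ for $0<\tau<1$. Convexity gives
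$$
F(g)\leq F(sg_0)+F\big(\tfrac s{s-1}g_1\big)<+\infty,\qquad F(u^\tau)\leq\tau^2F(u)+(1-\tau^2)F(g).
$$
Hence $u^\tau\to u$ in $W^{1,p}(\Omega)^m$ and $F(u^\tau)\to F(u)$ as $\tau\uparrow1$. By a diagonal argument it suffices to approximate $u^\tau$ for fixed $\tau$. With $A_\e$ from Lemma \ref{l.field}, we take
$$
u_\e=g+\tau^2A_\e v\in g+C_c^\infty(\Omega)^m.
$$
Since $\D(A_\e v)=A_\e\D v+E_\e$ and $q>p$, Lemma \ref{l.field} and \eqref{eq:conv} show that $u_\e\to u^\tau$ in $W^{1,p}(\Omega)^m$.

\smallskip
{\bf Step 2:} Convergence of the energies.

Define $\kappa>0$ by $\tau+\frac{1-\tau}s+2\kappa=1$. Convexity with these four weights and $J\geq0$ give, for a.e.\ $x\in\Omega$, all matrices $\xi,\zeta$ and all $\lambda\in\R$,
\begin{equation}\label{eq:convex}
J\big(x,\tau\xi+(1-\tau)\D g_0+\lambda\D g_1+\zeta\big)\leq J(x,\xi)+J(x,\zeta/\kappa)+b_\lambda(x),
\end{equation}
where $b_\lambda=J(\cdot,s\D g_0)+J(\cdot,\lambda\D g_1/\kappa)\in L^1(\Omega)$. Set $\Xi=\D g_0+\tau\D v$ on $\R^d$. In $\Omega$ we have the identities
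\begin{align*}
\Xi&=\tau\D u+(1-\tau)\D g_0-\tau\D g_1,\\
\D u^\tau&=\tau\Xi+(1-\tau)\D g_0+\D g_1,\\
\D u_\e&=\tau A_\e\Xi+(1-\tau)\D g_0+\D g_1+R_\e,
\end{align*}
where $R_\e=\tau(\D g_0-A_\e\D g_0)+\tau^2E_\e$ tends to $0$ in $L^q(\Omega)^{m\times d}$ by \eqref{eq:conv} and Lemma \ref{l.field}. We apply \eqref{eq:convex} to each identity in turn.

The first shows that $w=J(\cdot,\Xi)$ is integrable on $\Omega$, so that Lemma \ref{l.jensen} applies to $\Xi$.

The second shows that, for a.e.\ $x$, $J(x,\D u^\tau(x)+\zeta)$ is finite for all $|\zeta|\leq\kappa\theta$. Hence the convex function $J(x,\cdot)$ is continuous at $\D u^\tau(x)$. As $\D u_\e\to\D u^\tau$ in $L^p$, it follows that $J(\cdot,\D u_\e)\to J(\cdot,\D u^\tau)$ in measure.

The third, combined with Lemma \ref{l.jensen}, gives for small $\e$
$$
0\leq J(\cdot,\D u_\e)\leq CA_\e w+\beta+b_1+J(\cdot,R_\e/\kappa).
$$
By \ref{A2}, the last term is at most $\alpha+C|R_\e|^q$ if $q<+\infty$, and at most $\alpha$ for small $\e$ if $q=+\infty$. Also $A_\e w\to w$ in $L^1$. Thus $J(\cdot,\D u_\e)$ is dominated by functions that converge in $L^1(\Omega)$, and Vitali's theorem yields $F(u_\e)\to F(u^\tau)$.
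\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:2}]
Since $F(0)<+\infty$ by \ref{A2}, Lemma \ref{l.approx} applies with $g_0=0$ for the first theorem and with $g_1=0$ for the second. The equality of the infima is immediate from \eqref{eq:approx}.
\end{proof}

The corollaries follow by essentially the same arguments as in \cite{KRS}.

\begin{proof}[Proof of Corollary \ref{c.lip}]
Fix $\xi$, take $M=2$ in \ref{A3}, and choose $\delta<\delta_M$ with $|\xi|\leq M\delta^{-d/p}$. Cover $\Omega$ by finitely many balls $B_{\delta/2}(x_i)$ with $x_i\in\Omega$. Every ball $B_\delta(x)$ with $x\in\Omega$ contains one of them, so
$$
J^{**}_{x,\delta}(\xi)\leq J_{x,\delta}(\xi)\leq\max_iJ_{x_i,\delta/2}(\xi)<+\infty.
$$
By \ref{A3}, $J(\cdot,\xi)$ is integrable. For each $\lambda$, the bounded map $\lambda\D g$ takes its values in a simplex, on which $J(x,\cdot)$ is at most the sum of its values at the vertices. Hence $F(\lambda g)<+\infty$ and Theorem \ref{thm:main} applies.
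\end{proof}

\begin{proof}[Proof of Corollary \ref{c.nonconvex}]
Take $u_n$ as in \eqref{eq:approx}, with $\D u_n\to\D u$ a.e.\ after passing to a subsequence. Then $G(\cdot,\D u_n)\to G(\cdot,\D u)$ a.e. If the limit is not integrable, Fatou's lemma concludes the proof. Otherwise $F(u)<+\infty$, and $(J(\cdot,\D u)-J(\cdot,\D u_n))_+\to0$ in $L^1(\Omega)$ by lower semicontinuity and dominated convergence. Together with $F(u_n)\to F(u)$, this gives $J(\cdot,\D u_n)\to J(\cdot,\D u)$ in $L^1(\Omega)$. Since $0\leq G\leq CJ+a$, Vitali's theorem shows that $\int_\Omega G(x,\D u_n)\dx\to\int_\Omega G(x,\D u)\dx$.
\end{proof}

\end{document}
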